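\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title[Positive biorthogonal ensembles]{Classification of positive biorthogonal
ensembles and stable mixed-type orthogonality on algebraic supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
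\begin{abstract}
The normality of AT, Angelesco and Nikishin systems survives every positive
Christoffel transformation. We ask how far this stability extends to
algebraic supports. For a real matrix of weights of rank one it amounts to the
positivity of a biorthogonal ensemble $\det[f_i(x_j)]\det[g_i(x_j)]$. We
classify these ensembles for analytic functions on a connected manifold.
In dimension at least two, and for essentially complex functions, they are all
orthogonal ensembles. For embedded real curves and at least seven particles
there are exactly two more families: pairs of Chebyshev systems, and pairs
of Weierstrass systems with a common uniformizing parameter. For an analytic
$q$-by-$p$ matrix of weights of any rank, on a support of dimension at least
two with finitely many components, we prove that only finitely many
step-line levels are stable when $p\ne q$.
\end{abstract}
\maketitle

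\section{Introduction}

The aim is to decide when mixed-type orthogonal polynomials on an
algebraic support exist for a structural reason, independently of the
scalar measure that carries the weights.

Let $S\subset\RR^M$ be an irreducible real algebraic variety of dimension $s$.
Write $A$ for its complex coordinate algebra and $A_n$ for the classes of
degree at most $n$. Let $X$ be a bounded open subset of the smooth part of $S$
with finitely many components, $\mu$ a finite positive measure on $X$ with
full support, and $W$ an integrable $q$-by-$p$ matrix of real-analytic,
possibly complex-valued, functions on $X$. Polynomial rows $e$ and columns $h$
are paired by
\[
 \beta_\rho(e,h):=\int_X e\,W h\,\rho\,\dd\mu ,
\]
where the Christoffel factor $\rho$ is a polynomial positive on $\overline X$.
Spaces $E\subset A^{1\times q}$ and $H\subset A^{p\times1}$ of the same
dimension $N$ are \emph{normal} for $\beta_\rho$ when their Gram matrix is
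invertible. We call $(E,H)$ \emph{stable} when it is normal for every such $\rho$.

Ma\~nas~\cite{Manas} computes rational transformations of these pairings.
His formulas start from a normal pair, and a determinant tests
the normality of each transformed pair. On the line one knows large
classes for which such determinants never vanish under positive factors:
AT, Angelesco and Nikishin systems are stable, since their
definitions are unaffected by $\rho$. The question is which classes play
this role on other supports.

For real $W$ of rank one, stability is a sign condition on a product of two
determinants (Proposition~\ref{prop:stable}). That condition makes sense
without polynomials. A \emph{system} on a connected real-analytic manifold $X$
is an $N$-dimensional complex space $\cF$ of real-analytic functions. With a
basis arranged in a column $f$, put
\[
 D_f(x_1,\dots,x_N):=\det[f(x_1)\ \cdots\ f(x_N)].
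\]
Two systems $\cF,\cG$ form a \emph{positive pair} if
\begin{equation}\label{eq:positive}
 D_f\,\overline{D_g}\ge0\quad\text{on }X^N
\end{equation}
for suitable bases. This is the condition for a biorthogonal
ensemble~\cite{Borodin} to be a point process. Three mechanisms are known to
produce it.

\begin{enumerate}
\item[(O)] \emph{Orthogonal pairs.} The systems are \emph{proportional} if
$\cG=w\cF$ for a quotient $w$ of analytic functions. Such a pair is positive
exactly when $w$ has constant argument. The density is then
$|D_f|^2\prod_i|w(x_i)|$, up to a constant.

\item[(C)] \emph{Chebyshev pairs.} Here $X$ is an interval, the bases are real,
and neither $D_f$ nor $D_g$ changes sign on $x_1<\dots<x_N$.

\item[(E)] \emph{Elliptic pairs.} Let $\sigma,\wp$ be the Weierstrass
functions with invariants $\gamma=(\gamma_2,\gamma_3)$; the discriminant may
vanish. The system
$\cE_N(\gamma):=\sigma^N\Span\{1,\wp,\wp',\dots,\wp^{(N-2)}\}$ has the
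Frobenius--Stickelberger determinant
\begin{equation}\label{eq:FS}
 \mathrm{const}\cdot\sigma(u_1+\dots+u_N)\prod_{i<j}\sigma(u_i-u_j).
\end{equation}
For real $\gamma$, let $\omega(\gamma)\in(0,\infty]$ be the least positive zero
of $\sigma$. An elliptic pair is
\[
 \cF=w\cdot\bigl(\cE_N(\gamma)\circ u\bigr),\qquad
 \cG=\tilde w\cdot\bigl(\cE_N(\tilde\gamma)\circ u\bigr).
\]
Here $\gamma,\tilde\gamma$ are real, $w,\tilde w$ are real and have no zeros,
and $u$ is an analytic diffeomorphism of $X$ onto an interval containing $0$.
We require that $\omega(\gamma)=\omega(\tilde\gamma)$ or that
$N|u|<\min\{\omega(\gamma),\omega(\tilde\gamma)\}$ on $X$. Both determinants
change sign on $x_1<\dots<x_N$, but \eqref{eq:FS} shows that they do so together.
\end{enumerate}

The main result says that this list is complete. Write $[f]$ for the map to
$\PP^{N-1}$ defined where $f\ne0$. The \emph{rank} of $\cF$ is the maximal rank
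of the real differential of $[f]$. A system is \emph{essentially complex} if
it is not proportional to one with a real basis.

\begin{theorem}[Classification of positive pairs]\label{thm:main}
Let $\cF,\cG$ be systems of dimension $N\ge2$ on a connected real-analytic
manifold $X$.

\textup{(i)} If $\cF$ has rank at least two or is essentially complex, the pair
is positive if and only if it is of type \textup{(O)}.

\textup{(ii)} Let $X$ be an open interval and $N\ge7$. Suppose that $f,g$ are
real and nowhere zero, and that $[f],[g]$ are injective immersions. Then the
pair is positive if and only if it is of type \textup{(O)}, \textup{(C)} or
\textup{(E)}.
\end{theorem}

Closed curves are covered by deleting one point. No algebraic structure is
assumed in (ii): outside (O) and (C), the inequality \eqref{eq:positive}
itself forces both curves to be algebraic, of degree $N$ and arithmetic genus one.

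The second result allows any rank of $W$ and a disconnected support, as in an
Angelesco system. Order the component copies of a basis of $A$ by degree. The
$N$th \emph{step-line level} consists of the spans of the first $N$ rows and of
the first $N$ columns.

\begin{theorem}[No stable rectangular systems in several variables]\label{thm:rect}
Let $s\ge2$. There is a constant $C$, depending only on $S$, $X$ and $W$, with
the following property. If $(E,H)$ is stable, $E$ contains $A_m$ in one
component and $H\subset A_n^{p\times1}$, then $m\le n+C$. The same holds with
the two sides exchanged. In particular, if $p\ne q$, only finitely many
step-line levels are stable.
\end{theorem}

Thus the AT, Angelesco and Nikishin theories have no step-line analogue with
analytic weights in several variables. A particular rectangular system may
still be normal, but at every large level some positive polynomial factor
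destroys its normality. Theorem~\ref{thm:main}(ii) is not proved here for
$3\le N\le6$, and stable square weights of rank greater than one are not
classified.

\subsection*{Relation to previous work and organization}

AT systems go back to Nikishin~\cite{Nikishin}, and Fidalgo and L\'opez
Lagomasino~\cite{FL} proved that Nikishin systems are perfect; see
\cite{Kozhan} for recent work on their Christoffel transforms. Rank-one
mixed-type orthogonality is the setting of Daems and Kuijlaars~\cite{DK}.
Kuijlaars~\cite{Kuijlaars} uses the sign condition \eqref{eq:positive} to
define multiple orthogonal polynomial ensembles. Multiple orthogonality in
several variables is developed in \cite{MRW,FV,Manas}. The Macchi--Soshnikov
theorem~\cite{Soshnikov} decides which Hermitian kernels define point
processes; Theorem~\ref{thm:main} concerns finite-rank projection kernels that
are not assumed Hermitian. Elliptic ensembles arise from noncolliding Brownian
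bridges on a circle; see Katori~\cite{Katori} and the references there.

Mairhuber's theorem~\cite{Mairhuber} excludes Chebyshev systems in dimension
two, but it leaves open the possibility that two determinants change sign
together. The closest result to Theorem~\ref{thm:main}(i) is the projective
rigidity of planar order types in \cite[Theorem~4]{GHJSV}, which corresponds
to the real case $N=3$. The argument with angles in the complex case is the
one used for phased matroids by Ruiz~\cite{Ruiz}.

Part (ii) is the substantial case. It uses the classical rigidity of linear
four-webs~\cite{PP} and a minimal-interval argument modelled on the theory of
conjugate points~\cite{Sherman}. The appearance of genus one recalls the
Graf--Sauer theorem on hexagonal webs. For $N=3$ the problem leads to a special
case of Gronwall's conjecture on three-webs~\cite{Agafonov}, which is not used here.

Section~\ref{sec:pairs} proves part (i). Section~\ref{sec:curve} studies the
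common zeros of the two determinants on a curve and finds one at which four
points coincide. Section~\ref{sec:elliptic} solves the problem at that point
and proves part (ii). Section~\ref{sec:rect} proves Theorem~\ref{thm:rect}.

\section{Positive pairs and rigidity in several variables}\label{sec:pairs}

We first identify stability with positivity. Proportionality is then expressed
by cross-ratios, so that it can be tested after fixing most of the points.
\emph{Generic} means outside the zero set of a nonzero analytic function.

\subsection{Stability and the sign of two determinants}

\begin{proposition}[The sign criterion]\label{prop:stable}
Let $W=\mathbf u\mathbf v$, with $\mathbf u$ a real column and $\mathbf v$ a real
row. Let $E,H$ have real bases $e_i,h_i$, and put $f_i:=e_i\mathbf u$ and
$g_i:=\mathbf vh_i$. Then $(E,H)$ is stable if and only if $D_fD_g$ is not
identically zero and does not change sign.
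\end{proposition}

\begin{proof}
By Andr\'eief's identity the Gram determinant equals
$\frac1{N!}\int D_fD_g\prod_i\rho(x_i)\,\dd\mu(x_i)$. This proves sufficiency,
and shows that stability requires $D_fD_g\not\equiv0$. Given $x\in X^N$,
polynomial approximation of bump functions gives factors $\rho$ whose Gram
matrices tend to $\sum_if(x_i)g(x_i)^{\mathsf T}$. The determinant of this
limit is $D_f(x)D_g(x)$. If both signs occur, some factor in the convex set of
admissible $\rho$ gives determinant zero.
\end{proof}

\subsection{Cross-ratios and projections}

From now until Section~\ref{sec:rect}, $X$ is connected. For $y\in X^{N-2}$ and
$x_1,\dots,x_4\in X$, write $[ij]_f:=D_f(x_i,x_j,y)$. Pl\"ucker's identity gives
\begin{equation}\label{eq:cross}
 \lambda_f:=\frac{[13]_f[24]_f}{[14]_f[23]_f},\qquad
 \lambda_f-1=\frac{[12]_f[34]_f}{[14]_f[23]_f}.
\end{equation}
For $y\in X^k$, let $\cF_y$ be the subspace vanishing at $y$. For generic $y$ it
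has dimension $N-k$ and determinant $D_f(\,\cdot\,,y)$. Geometrically it is the
projection of $[f]$ from $k$ of its points.

\begin{lemma}[A test for proportionality]\label{lem:cross}
If $\lambda_f=\lambda_g$ on a nonempty open set, then $\cF,\cG$ are
proportional. If they are not proportional and $k\le N-2$, then $\cF_y,\cG_y$
are not proportional for generic $y\in X^k$.
\end{lemma}

\begin{proof}
By analyticity the equality holds wherever it is defined. For the symmetric
function $R:=D_g/D_f$ it says that $R(x,z)/R(x',z)$ is unchanged when one
coordinate of $z\in X^{N-1}$ is replaced. Hence this quotient does not depend
on generic $z$. Fixing $x'$ gives $D_g(\,\cdot\,,z)=c(z)\,w\,D_f(\,\cdot\,,z)$,
and these functions span $\cG$ and $w\cF$. For the second assertion,
proportional systems have equal cross-ratios, and those of $\cF_y$ are
obtained from $\lambda_f$ by fixing $k$ variables.
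\end{proof}

\begin{lemma}[Four families of lines, {\cite[Corollary~6.1.9]{PP}}]\label{lem:web}
A local analytic diffeomorphism of the real or complex projective plane that
sends four pairwise transversal foliations by lines to foliations by lines is
projective.
\end{lemma}

Indeed, the pullback of $y''=0$ expresses $y''$ as a cubic in $y'$. This cubic
has four roots at each point, so all lines go to lines.

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let the pair be positive. Wherever the brackets in \eqref{eq:cross} are
nonzero, $[ij]_g/[ij]_f>0$. Thus $\lambda_g$ has the argument of $\lambda_f$,
and $\lambda_g-1$ has the argument of $\lambda_f-1$. A nonreal number is
determined by these two arguments. If $\lambda_f$ takes a nonreal value,
Lemma~\ref{lem:cross} therefore gives proportionality.

Otherwise both cross-ratios are real. Take generic points $a_0,\dots,a_N$ and
the basis with $f_i(a_0)=1$ and $f_i(a_j)=0$ for $j\notin\{0,i\}$. Choose $g$ in
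the same way. Each $f_i/f_1$ is a cross-ratio, so $\overline{f_1}f$ is real, and
so is $\overline{g_1}g$. In particular $\cF$ is not essentially complex. Since
$f_1\overline{g_1}\ge0$ by \eqref{eq:positive}, the two real systems again form
a positive pair. We may therefore assume that $f,g$ are real and that $\cF$ has
rank at least two.

At some point, $f$ and two of its derivatives are independent. Complete them
to a basis by $N-3$ values $f(y_i)$. Then $\cF_y$ has rank two, and this
persists for nearby $y$. By Lemma~\ref{lem:cross}, it is enough to treat $N=3$.

Work in a small open set on which $f,g$ do not vanish and $[f]$ is a submersion
to the plane. If $[f(x_1)]\ne[f(x_2)]$, then $D_f(x_1,x_2,\cdot\,)$ changes sign
at each of its zeros, so $D_g$ vanishes there. In particular, if
$[f(x_1)]=[f(x_3)]$, then $D_g(x_1,\cdot\,,x_3)\equiv0$, and so
$[g(x_1)]=[g(x_3)]$. Hence $[g]=T\circ[f]$ for an analytic map $T$ that
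preserves collinearity. No open set is mapped by $T$ into a line. If $T$ had
maximal rank one, it would locally have the same image as its restriction to a
segment, and that image lies in a line. So $T$ is somewhere a local
diffeomorphism, and it is projective by Lemma~\ref{lem:web}. Thus $\cG=w\cF$ on
an open set, and then everywhere. \qed

\medskip
For mixed-type orthogonality this gives an answer at each single level.

\begin{corollary}[Rank-one weights in several variables]
In Proposition~\ref{prop:stable}, let $X$ be connected and $s\ge2$, and let $E$
contain $A_1$ in one component. If $(E,H)$ is stable, then
$\mathbf vH=w\,E\mathbf u$ with $w\ge0$. If moreover $q=1$ and $H$ contains the
constant columns, all ratios of the $p$ weights are rational functions.
\end{corollary}

\begin{proof}
Stability makes $E\mathbf u$ a system of dimension $N$, and it has rank $s$.
For $q=1$, each $\mathbf v_j$ lies in $w\mathbf uE$.
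\end{proof}

It also excludes the products of transition determinants that describe
nonintersecting paths on the line.

\begin{corollary}[No determinantal chains in several variables]
Let $K$ be analytic on a product $X\times Y$ of connected manifolds, let $\cF$
be a system of rank at least two on $X$, and let $\cG$ be a system on $Y$. If
$D_f(x)\det[K(x_i,y_j)]D_g(y)$ is nonnegative and not identically zero, then
the functions $K(\,\cdot\,,y)$ span a space of dimension $N$. The
configurations $x$ and $y$ are therefore independent.
\end{corollary}

\begin{proof}
Otherwise $N+1$ generic functions $\overline{K(\,\cdot\,,y_j)}$ are independent.
Two of their $N$-element subsets span spaces $w\cF$ and $w'\cF$, with
$w,w'\ge0$, that meet in dimension $N-1$. So $r:=w'/w$ is real and nonconstant,
and $r\phi\in\cF$ is one linear condition on $\phi\in\cF$. Imposing it
successively on $\phi,r\phi,\dots,r^{N-2}\phi$ leaves some $\phi\ne0$. Then
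$\cF=\phi\Span\{1,r,\dots,r^{N-1}\}$ has rank one, a contradiction.
\end{proof}

\section{Common zeros of two determinants on a curve}\label{sec:curve}

On a curve, a function in $\cF$ may have too few zeros to supply four
foliations. We show that one additional zero, even a complex one, already
forces proportionality. In its absence the common zeros can be moved until
four of them collide.

Throughout this section $N\ge7$, and $f,g$ are holomorphic and nowhere zero on a
domain $\Omega\subset\CC$, with $[f],[g]$ injective immersions. A tuple is
identified with its divisor. The divisor $\sum m_jz_j$ is \emph{independent} if
the vectors $f^{(r)}(z_j)$, $r<m_j$, are independent. The symmetric holomorphic
function
\[
 \tau_f:=D_f\Big/\prod_{i<j}(x_j-x_i)
\]
vanishes exactly on the dependent divisors of degree $N$. For
$x\in\Omega^{N-1}$, the function
\begin{equation}\label{eq:phi}
 \phi_x(t):=\tau_f(x,t)\prod_i(t-x_i)
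\end{equation}
lies in $\cF$ and is nonzero exactly when $x$ is independent. Since
$\tau_f(t,\dots,t)$ is a nonzero multiple of the Wronskian, we have:
\begin{itemize}
\item[(G)] for fixed multiplicities with sum at most $N$, a generic divisor
$\sum m_jz_j$ is independent.
\end{itemize}
Let $Z\subset\Omega^N$ be the union of the common irreducible components of
$\{\tau_f=0\}$ and $\{\tau_g=0\}$. It is a symmetric closed analytic set.

\subsection{General position}

Divisors of degree less than $N$ are expected to be dependent only in
codimension two. The next lemma locates the possible exceptions.

\begin{lemma}[Dependence in codimension one]\label{lem:gp}
Let $e\ge1$ and $e+k\le N-1$. Suppose that $et+y_1+\dots+y_k$ is dependent along
an irreducible local hypersurface of $\Omega^{1+k}$ not contained in a
diagonal. Then $et$, or $et+y_l$ for some $l$, is dependent along it. In
particular $e\ne1$.
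\end{lemma}

\begin{proof}
Near a generic point choose a minimal dependent subdivisor
$(j+1)t+y_1+\dots+y_r$, where $j+1\le e$. If $t$ does not occur in it, let one
of its points play the role of $t$, with $j=0$; injectivity then gives $r\ge2$.
It suffices to show that $r\ge2$ is impossible.

By (G), the variables $(t,y_1,\dots,y_r)$ range over a hypersurface. It is not
$t=\mathrm{const}$, since generic vectors $f(y_l)$ are independent modulo a
fixed subspace of dimension at most $j+1$. After renumbering, $y_r$ is thus a
function of the free variables $t,y_1,\dots,y_{r-1}$, and
\[
 f(y_r)=\sum_{i\le j}a_if^{(i)}(t)+\sum_{l<r}c_lf(y_l),\qquad a_jc_1\ne0 .
\]
Differentiate in $t$ and in $y_1$. Modulo the vectors on the right, both
$f^{(j+1)}(t)$ and $f'(y_1)$ are multiples of $f'(y_r)$. So
$(j+2)t+2y_1+y_2+\dots+y_{r-1}$ is dependent on an open set. Its degree is
at most $N$, which contradicts (G). The last assertion follows from injectivity.
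\end{proof}

\begin{corollary}[Zeros as coordinates]\label{cor:coordinates}
\textup{(a)} Any $N-1$ distinct simple zeros $x_i(\phi)$, defined on a
connected open subset of $\PP\cF$, are independent and form local coordinates
at generic $\phi$.

\textup{(b)} Near a generic point, each component of $\{\tau_f=0\}$ is
parametrized by $N$ distinct simple zeros of $\phi$, with $\phi$ in an open
subset of $\PP\cF$.
\end{corollary}

\begin{proof}
Since $\dd x_i=-(\dd\phi)(x_i)/\phi'(x_i)$, a family of the $\dd x_i$ has the
same rank as the corresponding vectors $f(x_i)$. A minimal generically
dependent subfamily would sweep out a hypersurface, contrary to
Lemma~\ref{lem:gp}. This proves (a).

By (G), a component is not contained in a diagonal. On it,
$x'=(x_1,\dots,x_{N-1})$ ranges over an open set or a hypersurface. So $x'$ is
generically independent, by (G) or by Lemma~\ref{lem:gp}. Then $x_N$ is a zero of
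$\phi_{x'}\ne0$, and hence $x'$ ranges over an open set. By (G) the zeros $x'$
of $\phi_{x'}$ are generically simple, and by symmetry so is $x_N$. Now apply (a).
\end{proof}

\subsection{An additional zero forces proportionality}

\begin{lemma}[Exchange of one zero]\label{lem:extra}
Let $x_0(\phi),\dots,x_N(\phi)$ be distinct simple zeros on an open subset of
$\PP\cF$. If $\tau_g$ vanishes identically at both $(x_0,x_2,\dots,x_N)$ and
$(x_1,x_2,\dots,x_N)$, then $\cF,\cG$ are proportional.
\end{lemma}

\begin{proof}
Near a generic $\phi$, the points $x_2,\dots,x_N$ are local coordinates. They
determine a unique $[\psi]\in\PP\cG$ vanishing on them, and they are also
coordinates near $[\psi]$. By hypothesis $\psi$ vanishes at $x_0$ and $x_1$.
Fix $y=(x_4,\dots,x_N)$. The map $[\phi]\mapsto[\psi]$ restricts to a local
biholomorphism between the planes $\PP\cF_y$ and $\PP\cG_y$. For
$i\in\{0,1,2,3\}$ it sends the lines $\{\phi(x_i)=0\}$ to the lines
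$\{\psi(x_i)=0\}$. These four foliations are pairwise transversal by
Corollary~\ref{cor:coordinates}(a). By Lemma~\ref{lem:web} the map comes from a
linear isomorphism $T:\cF_y\to\cG_y$. For all $x$ in an open set, $\phi(x)=0$
implies $(T\phi)(x)=0$, so $T$ is multiplication by a function. This holds for an
open set of $y$, and Lemma~\ref{lem:cross} applies.
\end{proof}

Monodromy produces such an exchange as soon as a function vanishes to higher
order than a point of $Z$ requires.

\begin{proposition}[Local structure of $Z$]\label{prop:Z}
Suppose that $\cF,\cG$ are not proportional, and let $x=\sum m_jz_j\in Z$, with
the $z_j$ distinct.

\textup{(a)} The nonzero $\phi\in\cF$ vanishing on $x$ is unique up to a constant,
and its order at each $z_j$ is exactly $m_j$.

\textup{(b)} Near $x$ one has $Z=\{\tau_f=0\}$.

\textup{(c)} If $x-z_j$ is independent, then $\partial\tau_f/\partial x_i\ne0$
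at $x$ for the coordinates $x_i=z_j$. If it is dependent, then $x-z_j+t\in Z$
for all $t\in\Omega$.

The same statements hold for $g$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of pairs $(x',[\psi])\in\Omega^N\times\PP\cF$ such that
$x'$ consists of distinct simple zeros of $\psi$, and $\tau_g$ vanishes on their
continuation to all nearby functions. Let $\Pi$ be the projective space of
functions vanishing on $x$, and put
$\Pi':=\{[\phi]:(x,[\phi])\in\overline\Sigma\}$. This is a closed subset of
$\Pi$. It is nonempty by Corollary~\ref{cor:coordinates}(b) and compactness.

Take $[\phi]\in\Pi'$, with orders $n_j\ge m_j$ at the $z_j$. Choose small
disjoint discs $U_j$ about the $z_j$, and a ball $B$ about $[\phi]$ in which
every function has $n_j$ zeros in $U_j$. We need two facts about the monodromy
of these zeros over $B$.

First, it is transitive on the zeros in each $U_j$. The set $\{\psi(t)=0\}$ in
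$B\times U_j$ is smooth because $f\ne0$. Each of its components maps onto $B$ and
so contains $([\phi],z_j)$. Hence it is connected, and it remains so after the
discriminant is removed.

Second, it is generated by transpositions. It is enough to see that
functions with a triple zero, or with two double zeros, form a set of
codimension at least two. The divisor $3t$ imposes three conditions
generically and always at least two. For $t\ne t'$, the divisor $2t+2t'$ imposes
four conditions generically and always at least two. It cannot impose only two
along a curve, say with $t$ nonconstant. In that case
$f(t')=af(t)+bf'(t)$ with $b\ne0$, and differentiation would make $3t$
dependent, contrary to (G). These counts give the required codimension.

Now take a pair of $\Sigma$ close to $(x,[\phi])$. It selects $m_j$ of the $n_j$
zeros in $U_j$. If $n_j>m_j$, one of the generating transpositions exchanges a
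selected zero with an unselected one. The equation $\tau_g=0$ persists under
continuation, so Lemma~\ref{lem:extra} gives a contradiction. Hence $n_j=m_j$
for all $j$.

Each function in $B$ now has exactly $N$ zeros in the discs. The value of
$\tau_g$ at them is holomorphic on $B$ and vanishes on an open subset, so it is
zero. Thus $\Pi'$ is open in $\Pi$, and $\Pi'=\Pi$. If $\Pi$ had positive
dimension, some member would have order greater than $m_1$ at $z_1$. This
proves (a).

By (a), every zero of $\tau_f$ near $x$ is the divisor in the discs of a function
in $B$. So $\tau_g$ vanishes there, which proves (b). If $x-z_j$ is independent,
(a) and \eqref{eq:phi} show that $t\mapsto\tau_f(x-z_j,t)$ has a simple zero at
$z_j$. If it is dependent, this function is identically zero. Then (b) gives
$x-z_j+t\in Z$ for $t$ near $z_j$, and analyticity gives it for all $t$.
\end{proof}

\subsection{A fourfold point}

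The bound $N\ge7$ is used in the next proof, to divide $N$ points between the
two ends of an interval.

\begin{proposition}[Collision of four zeros]\label{prop:four}
Suppose that $\cF,\cG$ are not proportional, that $f$ is real on a compact
interval $J\subset\Omega$, and that $Z\cap J^N\ne\emptyset$. For every $y$ in some
nonempty open subset of $\Omega^{N-4}$ there is a point $t$ such that
$\cF_y,\cG_y$ have dimension four and vanishing orders $0,1,2,4$ at $t$, and
their functions $\tau$ have the same zero set near $(t,t,t,t)$.
\end{proposition}

\begin{proof}
Choose a shortest interval $[t_-,t_+]\subset J$ that supports a point of $Z$.
Among those points take $x$ with the fewest coordinates in $(t_-,t_+)$, and
suppose that $z$ is such a coordinate. If $x-z$ is independent,
Proposition~\ref{prop:Z} and the implicit function theorem let us move the
coordinates at $t_-$ to the right within $Z$, compensating with those at $z$.
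This shortens the interval. If $x-z$ is dependent, then $x-z+t_-\in Z$ has fewer
interior coordinates. Both are impossible, so $x$ is supported at the endpoints.
One endpoint has multiplicity at least four.

Thus $Z_4:=\{(t,y):4t+y\in Z\}$ is nonempty. Locally it is the zero set of
$\theta(t,y):=\tau_f(t,t,t,t,y)$. By (G) it is a hypersurface, and none of its
components lies in a diagonal. We claim that $3t+y$ is independent somewhere on
it. If not, Lemma~\ref{lem:gp} applies to each component.

Suppose first that on some component $3t$ is generically independent and
$3t+y_1$ is dependent. Then $t$ is nonconstant, and
$f(y_1(t))\in\Span\{f(t),f'(t),f''(t)\}$ for a local function $y_1(t)$.
Differentiate this relation. If $y_1$ were constant, $4t$ would be dependent,
contrary to (G). Hence $f'(y_1)$ lies in the span of $f(t),\dots,f'''(t)$, and
$4t+2y_1$ imposes at most four conditions. The other coordinates of $y$ are
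unrestricted on this component, so we may set $y_2=y_1$. This contradicts the
uniqueness in Proposition~\ref{prop:Z}(a).

So every component has the form $t=t_0$, with $3t_0$ dependent. Take one, and
translate so that $t_0=0$. Then $(0,\dots,0)\in Z$. By
Proposition~\ref{prop:Z}(a), the largest vanishing order of $\cF$ at $0$ is $N$.
The orders $0,1$ occur and $2$ does not, so the orders are $0,1,3,4,\dots,N$.
The lowest homogeneous part of $\tau_f$ is therefore a multiple of the
elementary symmetric polynomial $e_{N-2}$, and that of $\theta$ contains the
monomial $t^2y_1\cdots y_{N-4}$. But near the origin $\theta$ vanishes only on
$t=0$, so it is a power of $t$ times a unit. This contradiction proves the claim.

Choose a point of $Z_4$ with distinct coordinates at which $3t+y$ is
independent. By Proposition~\ref{prop:Z}(c), $\partial_t\theta\ne0$, so $y$ can
vary in an open set. The divisor $3t+y$ is also independent for $g$. Otherwise
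the same statement for $g$ would put $3t+y+t'$ in $Z$ for all $t'$, and
\eqref{eq:phi} would make $3t+y$ dependent for $f$. Parts (a) and (b) of that
proposition now give the conclusion.
\end{proof}

\section{The fourfold point and the elliptic case}\label{sec:elliptic}

At a fourfold point the problem becomes a calculation with power series in one
variable. The zero set of $\tau$ determines the space up to a multiplier and at
most two constants, which are the Weierstrass invariants. We show that these
constants can vary only when the zero set is $x_1+x_2+x_3+x_4=0$ in a suitable
coordinate.

\begin{proposition}[Local classification]\label{prop:local}
Let $\cU,\cV\subset\CC[[t]]$ have dimension four and vanishing orders $0,1,2,4$.
Suppose that $\tau_\cU$ and $\tau_\cV$ generate the same ideal. Then either
$\cU,\cV$ are proportional, or in a common formal coordinate they are
proportional to $\cE_4(\gamma)$ and $\cE_4(\tilde\gamma)$, for some
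$\gamma,\tilde\gamma\in\CC^2$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{A normal form}

Let $e_1,\dots,e_4$ be the elementary symmetric functions of $x_1,\dots,x_4$.
Put $a:=e_2$, $b:=-e_3$ and $c:=e_4$, with weights $2,3,4$. On $e_1=0$ the $x_l$ are
the roots of
\[
 P(t):=t^4+at^2+bt+c .
\]
Write $p_m$ for their power sums and $\Res$ for the sum of the residues at them.
The series $\tau_\cU$ starts with a nonzero multiple of $e_1$. Its ideal
therefore has a unique generator $e_1+\Phi(a,b,c)$, and $\Phi$ is the same for
$\cV$. A substitution $t\mapsto t+\kappa t^m$ changes the weight-$m$ part
$\Phi_m$ by $\pm\kappa p_m$ and fixes the lower parts. We may thus choose the
coordinate so that
\begin{equation}\label{eq:coordinate}
 \Phi=0,\quad\text{or the lowest nonzero part $\Phi_m$ is not a multiple of $p_m$.}
\end{equation}

Write a polynomial of weight $m$ in the form
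\[
 \sum_{2i+3j+4k=m}r(i,j,k)\,(-1)^\nu\frac{(\nu-1)!}{i!\,j!\,k!}\,a^ib^jc^k,
 \qquad \nu:=i+j+k,
\]
and call the function $r$ its \emph{symbol}. Expanding $1/P$ at infinity shows
that $\Res(t^{m+3}/P)$ has symbol $\nu$. Hence, for $n\ge0$ and
$\delta:=i_0+j_0+k_0$,
\begin{equation}\label{eq:symbol}
 a^{i_0}b^{j_0}c^{k_0}\Res\frac{t^n}{P}
 \quad\text{has symbol}\quad
 (-1)^\delta\frac{(\nu-\delta)!}{(\nu-1)!}\,
 i^{\underline{i_0}}\,j^{\underline{j_0}}\,k^{\underline{k_0}},
\end{equation}
where underlined exponents denote falling factorials.

For $m\ge2$, an operator $B:t^l\mapsto\beta_lt^{l+m-1}$ is said to have
weight $m-1$. By \eqref{eq:symbol},
\[
 L(B):=\Res\frac{BP}{P}\quad\text{has symbol}\quad
 \beta_4\nu-\beta_2i-\beta_1j-\beta_0k .
\]
The image of $L$ therefore consists of the \emph{linear symbols}. The operator
$t^m\partial_t$ gives $p_m$, whose symbol is the constant $m$. Let $E_0$ and
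$E_1$ be the operators whose only nonzero coefficient is $\beta_0=1$ and
$\beta_1=1$, respectively. The solutions of $2i+3j+4k=m$ in nonnegative integers
span a space of dimension one for $m=2,3,5$, two for $m=4,7$, and three
otherwise. Accordingly $L$ maps
\[
 \mathcal B_m:=\begin{cases}
 \Span\{t^m\partial_t\},&m=2,3,5,\\
 \Span\{t^m\partial_t,E_0\},&m=4,7,\\
 \Span\{t^m\partial_t,E_0,E_1\},&m=6\text{ or }m\ge8
 \end{cases}
\]
isomorphically onto the linear symbols of weight $m$.

A deformation of $\cE_4(0)=\Span\{1,t,t^2,t^4\}$ of weight $m-1$ is given by
$(\beta_0,\beta_1,\beta_2,\beta_4)$. Equal coefficients correspond to a
multiplier. A coefficient $\beta_l$ with $l+m-1\in\{1,2,4\}$ only changes the
basis. Modulo these, the deformation spaces have dimensions $1,1,2,2$ for
$m=2,3,4,5$, and dimension $3$ for $m\ge6$. The map $L$ descends to them. Its
kernel is therefore zero, except for one dimension at each of $m=5$ and $m=7$.

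These two dimensions are supplied by $\gamma_2$ and $\gamma_3$. Indeed,
$\cE_4(\gamma)$ has $\Phi=0$ by \eqref{eq:FS}. Moreover
$(t/\sigma)^4\cE_4(\gamma)$ contains $t^4$ and
\[
 t^4\wp=t^2+\tfrac1{20}\gamma_2t^6+\tfrac1{28}\gamma_3t^8+\cdots,
\]
so both deformations have $\beta_2\ne\beta_4$ and are nontrivial. Matching one
weight at a time, we can therefore write
\[
 \cU=w\,(1+B)\,\cE_4(\gamma),\qquad
 \cV=\tilde w\,(1+\tilde B)\,\cE_4(\tilde\gamma),
\]
with $B=\sum_mB_m$, $\tilde B=\sum_m\tilde B_m$ and $B_m,\tilde B_m\in\mathcal B_m$.

Denote the invariant of such a space by $\Phi(\gamma,B)$. Give $\gamma_2,\gamma_3$
the weights $4,6$, and give the coefficients of $B_m$ the weight $m-1$. Scaling
$t$ shows that $\Phi_m$ is a polynomial of weight $m-1$ in these parameters.
The elements of $\cE_4(\gamma)$ with four small zeros are the multiples of
$\phi=\prod_l\sigma(t-x_l)$, $e_1=0$. To first order, $1+B$ moves the zero $x_l$ by
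$-(B\phi)(x_l)/\phi'(x_l)$. Hence
\begin{equation}\label{eq:linear}
 \Phi(\gamma,B)=\Res\frac{B\phi}{\phi}+O(B^2),\qquad
 \phi=P\exp\Bigl(-\frac{\gamma_2}{240}\psi_4-\frac{\gamma_3}{840}\psi_6-\cdots\Bigr),
\end{equation}
where $\psi_d:=\sum_l(t-x_l)^d$. In particular, if $B\ne\tilde B$, the lowest
nonzero part of $\Phi(\gamma,B)-\Phi(\gamma,\tilde B)$ is $L$ applied to the
lowest part of $B-\tilde B$.

If $\gamma=\tilde\gamma$, it follows that $B=\tilde B$, and the spaces are
proportional. If $\Phi=0$, it follows that $B=\tilde B=0$, which is the second
alternative of the proposition. It remains to exclude the case
$\gamma\ne\tilde\gamma$, $\Phi\ne0$.

\subsection{The obstruction to changing the invariants}

In that case let $B_m=\kappa t^m\partial_t+\beta_0E_0+\beta_1E_1$ be the lowest
part of $B$. By \eqref{eq:coordinate}, $(\beta_0,\beta_1)\ne(0,0)$. Thus $m=4$ or
$m\ge6$, and $\beta_1=0$ if $m=4$ or $m=7$. Put $d:=4$ if
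$\gamma_2\ne\tilde\gamma_2$, and $d:=6$ otherwise. The equality of the two
invariants gives
\[
 \Phi(\tilde\gamma,B)-\Phi(\gamma,B)=\Phi(\tilde\gamma,B)-\Phi(\tilde\gamma,\tilde B).
\]
Every term on the left contains a coefficient of $B$ and a component of
$\tilde\gamma-\gamma$. By \eqref{eq:linear}, the left side has no part of weight
below $m+d$, and its part of weight $m+d$ is a nonzero multiple of
\[
 O_d:=\Res\frac{[B_m,\psi_d]P}{P}.
\]
The lowest nonzero part of the right side lies in the image of $L$. So $O_d$
must have a linear symbol. We show that it does not.

Newton's identities give $p_2=-2a$, $p_3=-3b$, $p_4=2a^2-4c$ and $p_5=5ab$. Hence
$\psi_4=4t^4-12\chi_4+p_4$ and $\psi_6=4t^6-30\chi_6+p_6$, where
\[
 \chi_4:=at^2-bt,\qquad \chi_6:=at^4-2bt^3+(2c-a^2)t^2+abt .
\]
The terms $p_d$ commute with $B_m$, and $4t^d$ contributes the linear symbol of
$L([B_m,4t^d])$. The commutator of $t^m\partial_t$ with $\chi_d$ is a
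multiplication operator and contributes no residue. What remains is a nonzero
multiple of
\[
 \Res\frac{\beta_1\chi_d'(0)\,c\,t^m-\chi_d\,t^{m-1}(\beta_0c+\beta_1bt)}{P}.
\]
By \eqref{eq:symbol}, its symbol is $\beta_0r_0+\beta_1r_1$. For $d=4$,
\[
 r_0=\frac{k(j-i)}{\nu-1},\qquad r_1=-j+\frac{2j(j-1)}{\nu-1}.
\]
For $d=6$,
\begin{align*}
 r_0&=-\frac{k}{\nu-1}\Bigl(i-2j+2k-2+\frac{i(i-j-1)}{\nu-2}\Bigr),\\
 r_1&=-\frac{j}{\nu-1}\Bigl(i-2j+2k+2+\frac{i(i+k-j)}{\nu-2}\Bigr).
\end{align*}
The denominators are nonzero, since $4\nu\ge m+d\ge4+d$.

The triples with a fixed $j$ form the \emph{row} $(n-2k,j,k)$, where $2n=m+d-3j$.
On each row a linear symbol is an affine function of $k$, and its slope is the
same on all rows. Let $j_*\in\{0,1\}$ have the parity of $m$. On the row $j_*$
the function $r_1$ is constant: it is $0$ for $j_*=0$, and it is $-1$ or $-2$ for
$j_*=1$. Substituting $k=0,1,2$ gives the following differences in $k$. In each
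column, $n$ refers to the row named in that column.
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{cccc}
\toprule
$d$&$j_*$&$r_0(2)-2r_0(1)+r_0(0)$ on row $j_*$&$r_1(1)-r_1(0)$ on row $j_*+2$\\
\midrule
$4$&$0$&$\dfrac{2}{n-3}$&$\dfrac{4}{n(n+1)}$\\
$4$&$1$&$\dfrac{2(n+1)}{(n-1)(n-2)}$&$\dfrac{12}{(n+1)(n+2)}$\\
$6$&$0$&$\dfrac{2}{n-3}$&$\dfrac{8(n-2)}{(n-1)n(n+1)}$\\
$6$&$1$&$\dfrac{2(n-4)(n+3)}{(n-1)(n-2)(n-3)}$&$\dfrac{24(n-2)}{n(n+1)(n+2)}$\\
\bottomrule
\end{tabular}
\end{center}
On the row $j_*$ we have $n\ge d/2+2$, because $m\ge4$ when $m$ is even and
$m\ge7$ when it is odd. The three points exist and the second difference is
nonzero. Linearity forces $\beta_0=0$, and the common slope is then zero. Thus
$\beta_1\ne0$, so $m=6$ or $m\ge8$. On the row $j_*+2$ this gives $n\ge d/2$. The
two points exist and the first difference is nonzero, a contradiction. This
proves Proposition~\ref{prop:local}. \qed

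\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Pairs of the three types are positive. Conversely, let the pair be positive
and of neither type (O) nor type (C). Then $\tau_f\tau_g\ge0$, and both factors
change sign. An analytic set of codimension two does not disconnect $X^N$, so
$\tau_f$ changes sign across a piece of real hypersurface. The function $\tau_g$
vanishes there. Choose a compact interval $J$ such that the interior of $J^N$
meets this piece, and a complex neighbourhood $\Omega$ of $J$ on which $[f],[g]$
remain injective immersions. Then $Z\cap J^N\ne\emptyset$.

\medskip\noindent\textbf{The curves have genus one.}
By Propositions~\ref{prop:four} and~\ref{prop:local} and Lemma~\ref{lem:cross},
for an open set of $y$ the space $\cF_y$ maps $\Omega$ into an irreducible
quartic of arithmetic genus one in $\PP^3$. Convergence of the formal coordinate
is not needed, since the equations of the quartic can be checked on Taylor series.

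Let $\Gamma$ be the Zariski closure of $[f](\Omega)$. It is irreducible and
nondegenerate, and these tuples $y$ are Zariski dense in $\Gamma^{N-4}$. If
$\dim\Gamma\ge2$, the span of $N-4$ general points misses a fixed tangent
two-plane, and the projection has dimension at least two. So $\Gamma$ is a curve.
By the general position theorem, each projection from a general point is
birational and lowers the degree by one. Hence $\deg\Gamma=N$, and
Castelnuovo's bound gives arithmetic genus at most one
\cite[Chapter~III]{Harris}.

Suppose that the genus is zero, so that $\Gamma$ is smooth and rational. A curve
of degree $N\ge5$ in $\PP^{N-1}$ has at most one trisecant line. Indeed, two of
them would give a divisor of degree $l\in\{5,6\}$ imposing at most $l-2$
conditions, and hence a hyperplane meeting the curve in $N+1$ points.
Projection from a general point is therefore an embedding. Repeating it gives a
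smooth rational quartic, a contradiction. Thus $\Gamma$ has arithmetic genus
one, and by Riemann--Roch it is embedded by a complete linear system. The same
holds for the curve of $g$.

\medskip\noindent\textbf{The uniformizing parameters agree.}
Both curves are real. Let $\eta,\tilde\eta$ be the pullbacks of their real
invariant differentials. By Abel's theorem, $\sum_i\eta(x_i)$ and
$\sum_i\tilde\eta(x_i)$ both vanish on the hypersurface $Z$. So
$\tilde\eta/\eta$ takes equal values at $x_1$ and $x_2$. These coordinates vary
independently on $Z$, and we may normalize so that $\eta=\tilde\eta$.

An immersion does not pass through a cusp. If $\eta$ has a pole on $X$, both maps
therefore pass through a node there. With $r$ the residue,
$\zeta:=\exp(r^{-1}\!\int\eta)$ is then a rational parameter on both curves. On
each of them the hyperplane sections are given by
$\prod_i\zeta(x_i)=\mathrm{const}$, and the two constants agree on $Z$. The
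systems would be proportional. So $\eta$ has no pole, and $u:=\int\eta$ is a
diffeomorphism of $X$ onto a real interval.

Choose the constant of integration so that $\sum_iu(x_i)=0$ at one real point
$x\in Z$. Then $u(t_0)=0$ for some $t_0\in X$. With $[f(t_0)]$ as origin, $\Gamma$
is a real Weierstrass cubic uniformized by $u$. The hyperplane section $x$ has sum
zero, so it is linearly equivalent to $N$ times the origin. Hence
$\cF=w\,(\cE_N(\gamma)\circ u)$, and likewise
$\cG=\tilde w\,(\cE_N(\tilde\gamma)\circ u)$.

Injectivity keeps all differences $|u(x_i)-u(x_j)|$ below both real periods. By
\eqref{eq:FS}, the product of the two sigma functions must then keep its sign
on the interval $Nu(X)$, which contains $0$. If the periods differ, this product
changes sign at plus and minus the smaller one. This gives the last condition
in (E). \qed

\section{Rectangular matrices of weights}\label{sec:rect}

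For a matrix of higher rank, the Gram determinant is no longer the integral of
a product of two scalar determinants. Stability still requires each row to have
a partner of the same sign. In several variables, that partner must vanish on
whole hypersurfaces. The following lemma converts this vanishing into
divisibility.

\begin{lemma}[Independence on hyperplanes]\label{lem:lines}
Let $w=(w_1,\dots,w_r)$ be real analytic on a ball in $\RR^s$, $s\ge2$, with
entries linearly independent over the rational functions. On almost every
hyperplane meeting the ball, the entries remain independent over the rational
functions of that hyperplane.
\end{lemma}

\begin{proof}
By Fubini's theorem it is enough to prove this for the lines $z=(t,b+tv)$, with
$b,v\in\RR^{s-1}$. Suppose that polynomial relations exist on a set of lines of
positive measure. We may assume that their degrees are at most $D$. Existence of
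such a relation is the vanishing of the Wronskian of the functions
$t^kw_l(t,b+tv)$, $k\le D$. This is an analytic condition, so it holds on an open
set of $(b,v)$. On a smaller open set there is a nonzero analytic vector
$R(t;b,v)$, polynomial in $t$, with $R\cdot w(t,b+tv)=0$.

For $z=(t,z')$ and $v$ in small boxes, let $\mathcal R(z)$ be the span of the
vectors $R(t;z'-tv,v)$ as $v$ varies. It annihilates $w(z)$. For any fixed $v$, it
is also spanned by the derivatives in $v$, which are
\[
 \bigl((\partial_v-t\partial_b)^\alpha R\bigr)(t;b,v),\qquad b=z'-tv .
\]
These are polynomial along each line of direction $(1,v)$. On a smaller open
set, $\mathcal R$ has constant positive dimension and an analytic basis in
reduced echelon form. The entries of that basis are rational along all lines in
$s$ independent directions. An analytic function that is rational in each
variable separately is rational \cite[Chapter~IX]{BM}. A basis vector thus gives
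a rational relation among the $w_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $e\in E$ be nonzero, and let $\mathcal K$ be the finite-dimensional real
space of the functions $\operatorname{Re}(eWh)$, $h\in H$. The functionals
$k\mapsto\int k\rho\,\dd\mu$ form an open convex cone in $\mathcal K^*$. By
stability this cone does not contain zero. Separation gives a nonzero
$k\in\mathcal K$ with $\int k\rho\,\dd\mu\ge0$ for all admissible $\rho$, and so
$k\ge0$. Let $W_i$ be the row of $W$ corresponding to the component in which $E$
contains $A_m$. For every nonzero real $\phi\in A_m$ we obtain $h\in H$ such that
\begin{equation}\label{eq:partner}
 k:=\operatorname{Re}(W_ih)\not\equiv0,\qquad \phi k\ge0\quad\text{on }X.
\end{equation}

Graded Noether normalization gives real linear coordinates $x_1,\dots,x_s$ and
finitely many real $a_l\in A$ such that
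$A_n\subset\sum_la_l\,\CC[x_1,\dots,x_s]_{\le n}$ for every $n$. Thus $k$ is a
combination, with real polynomial coefficients of degree at most $n$ in $x$, of a
fixed finite list of real analytic functions. These are the products of the $a_l$
with the real and imaginary parts of the entries of $W$.

In each component of $X$ choose a point at which $x$ is a local coordinate
system. Choose them with distinct values of $x':=(x_1,\dots,x_{s-1})$, and take a
polynomial $\pi$ whose graph $x_s=\pi(x')$ contains them all. Put
$\kappa:=\max\{1,\deg\pi\}$. The map $z:=(x',x_s-\pi(x'))$ is a polynomial
automorphism. Take a small ball in the coordinates $z$ about each chosen point.
On each ball, select from the fixed list a basis $w_l$ of its span over the
rational functions. Clearing denominators gives
\[
 Qk=\sum_lP_lw_l,\qquad \deg_xP_l\le n+C_0,
\]
where the nonzero polynomial $Q$ and the constant $C_0$ do not depend on $h$ or $n$.

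Choose $\lfloor m/\kappa\rfloor$ distinct hyperplanes close to $z_s=0$ that meet
all the balls and satisfy the conclusion of Lemma~\ref{lem:lines} on each. Let
$\phi$ be the product of their equations. Its degree in $x$ is
$\kappa\lfloor m/\kappa\rfloor\le m$. It changes sign across each hyperplane, so
the function $k$ in \eqref{eq:partner} vanishes on all of them. By
Lemma~\ref{lem:lines}, every $P_l$ is divisible by $\phi$. On at least one ball
$k$ is not identically zero, so some $P_l$ is nonzero. Therefore
$m-\kappa<n+C_0$. Transposition gives the statement with the sides exchanged.

For large $n$, $\dim A_n$ is a polynomial in $n$ of degree $s$. At the $N$th
step-line level the row and column degrees are therefore asymptotic to
$c(N/q)^{1/s}$ and $c(N/p)^{1/s}$, for a constant $c>0$. If $p\ne q$, their
difference tends to infinity in absolute value.
\end{proof}

\section{Conclusions}

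For analytic weights, the dimension of the support decides which kinds of
normality survive all positive Christoffel factors. In several variables a
positive biorthogonal ensemble on a connected support is orthogonal, and a
rectangular matrix of weights is stable at only finitely many step-line
levels. A normality theorem along the whole step-line must then use
information about the scalar measure, and the determinant tests of
\cite{Manas} cannot be replaced by positivity of the Christoffel factor.

On embedded real curves, from seven particles onward, the Chebyshev property is
the only other source of stability apart from one explicit exception. In that
exception two curves of arithmetic genus one share a uniformizing parameter,
and Abel's theorem makes their determinants change sign together.

\end{document}
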